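\documentclass[11pt]{article}

\usepackage{amsthm,amsmath,amssymb}

\theoremstyle{definition}
\newtheorem{defin}{Definition}[section]

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{que}{Question}

\newcommand{\co}{\mathcal O}
\newcommand{\cf}{\mathcal F}
\newcommand{\cd}{\mathcal D}
\newcommand{\cl}{\mathcal L}
\DeclareMathOperator{\Pic}{Pic}

\title{Godeaux surfaces as smooth spectral surfaces:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
In this paper we give a short proof of the theorem of Kulikov and Zheglov on pre-spectral data of rank one on Godeaux surfaces. Each surface of their eight-dimensional family carries four ample curves $C_i$ of genus two and 1200 divisor classes $D$ with $(D,K)=1$, $D^2=-1$. The theorem says that at least 1080 of these classes have no cohomology, and that at least 840 of the latter give pre-spectral data.

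We deduce both bounds from one fact, which follows from a single restriction sequence: no root of the lattice $K^{\perp}$ is trivial on a curve $C_i$. The proof also replaces 840 by 1080, for all four curves simultaneously.
\end{abstract}

\section{Introduction}

Commutative rings of ordinary differential operators are described by spectral curves and sheaves on them (see \cite{Krichever}). A two-dimensional counterpart of this description, for subalgebras of a completion $\hat D$ of the ring of partial differential operators in two variables, was given in \cite{Zheglov}. Kulikov and Zheglov \cite{KZ} reduced the construction of subalgebras of rank one to the construction of \emph{pre-spectral data} $(X,C,\cf)$. These consist of a surface, an ample curve and a sheaf with a prescribed Hilbert function, see Definition \ref{D:pre}. The subalgebras that are non-trivial in their sense correspond to the case $h^0(X,\co_X(C))=1$. Their main result \cite[Th.~4.1]{KZ} provides such data on an eight-dimensional family of smooth Godeaux surfaces. (See also the journal articles \cite{Zheglov2018}, \cite{Kulikov}; our comparisons refer to the text of \cite{KZ}.)

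The substance of that theorem lies in two bounds, which are proved in \cite{KZ} by separate arguments. For the bound 1080, two hypothetical curves are lifted to the covering quintic and placed on a quadric. Their local intersection numbers on the two surfaces are compared, and the resulting Diophantine equations are solved on $\mathbb P^1\times\mathbb P^1$ and on the resolution of the quadric cone \cite[Claim~4.5]{KZ}. A similar case analysis for the Fermat quintic appeared earlier in the work of B\"ohning, Graf von Bothmer and Sosna \cite[\S 4]{BBS}. For the bound 840, one estimates how many roots (classes $E$ with $E^2=-2$, $(E,K)=0$) can be trivial on a given curve $C_i$, and discards them \cite[Claims~4.3, 4.6, 4.7]{KZ}.

In this paper we show that there is nothing to discard: no root is trivial on $C_i$ (Proposition \ref{P:key}). Otherwise the three other curves $C_j$ would produce three sections where there is room for only two. The same fact replaces the case analysis on quadrics by the evaluation of a binomial at one point (Proposition \ref{P:opposite}). Thus a single argument gives both bounds, and it improves the second one to 1080.

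The setting is not new. The surfaces and their four curves are classical, see \cite{Miyaoka}, \cite{Reid}, and the lattice $E_8$ is used in \cite{BBS}. From \cite{KZ} we take the choice of the 1200 divisors, Lemma \ref{L:unique}, and the observation that $h^0(K+E+C_i)$ is governed by $\co_{C_i}(E)$. All of this is proved below from standard facts about surfaces and lattices. Our contribution is Proposition \ref{P:key} and the deduction of both bounds from it.

\bigskip

The paper has the following plan. In the second section we recall the surfaces, the curves and the divisors. In the third section we restrict roots to the curves $C_i$ and prove the two propositions. In the fourth section we state the theorem and complete its proof.

\section{Survey on Godeaux surfaces}

We work over $\mathbb C$. Divisors are counted up to linear equivalence, the sign $\equiv$ denotes numerical equivalence, and $h^k(D)=\dim H^k(X,\co_X(D))$. A divisor $D$ is \emph{acyclic} if $h^k(D)=0$ for $k=0,1,2$.

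Let $G=\mathbb Z/5$ act on $\mathbb P^3$ by $z_i\mapsto\varepsilon^iz_i$, $i=1,\dots,4$, where $\varepsilon$ is a primitive fifth root of unity. The \emph{weight} of a monomial $\prod z_i^{n_i}$ is $\sum in_i \bmod 5$. For $a\in\mathbb C^8$ consider the invariant form
\begin{align*}
f_a={}&z_1^5+z_2^5+z_3^5+z_4^5+a_1z_1^3z_3z_4+a_2z_1z_2^3z_3+a_3z_2z_3^3z_4+a_4z_1z_2z_4^3\\
&+a_5z_1^2z_2z_3^2+a_6z_1^2z_2^2z_4+a_7z_1z_3^2z_4^2+a_8z_2^2z_3z_4^2 .
\end{align*}
Let $U\subset\mathbb C^8$ be the set of those $a$ for which the quintic $Q_a=\{f_a=0\}$ and its four coordinate plane sections are smooth. It is Zariski open and contains $0$. A non-trivial element of $G$ fixes only the coordinate points, and these do not lie on $Q_a$. So for $a\in U$ we get an \'etale covering of degree five
$$
\varphi:Q=Q_a\longrightarrow X=X_a=Q_a/G .
$$
Up to rescaling of the coordinates, these are all the surfaces used in \cite[Th.~4.1]{KZ}.

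A smooth quintic $Q$ is simply connected, $\omega_Q=\co_Q(1)$ and $\chi(\co_Q)=5$. Hence $\pi_1(X)=G$, the canonical class $K$ of $X$ is ample, $K^2=\chi(\co_X)=1$ and $q=p_g=0$. Thus $X$ is a Godeaux surface. Put $C_i=\varphi(Q\cap\{z_i=0\})$.

\begin{lem}\label{L:curves}
\begin{enumerate}
\item If $B\equiv nK$ is an effective divisor and $n\in\{1,2\}$, then $\varphi^*B$ is cut out by a form of degree $n$ whose monomials all have the same weight.
\item The curves $C_1,\dots,C_4$ are exactly the effective divisors numerically equivalent to $K$. They are smooth, irreducible, ample and pairwise linearly inequivalent, and $h^0(C_i)=1$, $(C_i,C_j)=1$, $g(C_i)=2$.
\end{enumerate}
\end{lem}

\begin{proof}
Since $Q$ is simply connected, numerical and linear equivalence agree on it, so $\varphi^*B\in|\co_Q(n)|$. Hence $\varphi^*B$ is cut out by a form of degree $n$, unique up to a scalar. The divisor is $G$-invariant, so the form is an eigenvector of $G$. This proves item 1.

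Each $C_i$ is a free quotient of a smooth plane quintic, and $\varphi^*C_i\in|\varphi^*K|$. So $C_i$ is smooth and irreducible, and $C_i\equiv K$. This gives ampleness, the intersection numbers and, by adjunction, the genus. The coordinates have different weights, so by item 1 there are no other effective divisors $B\equiv K$. In particular, each system $|C_i|$ is finite, hence a single point.
\end{proof}

\begin{defin}
A \emph{root} is a class $E\in\Pic X$ with $E^2=-2$ and $(E,K)=0$. We denote by $\cd$ the set of classes $K+E$, where $E$ is a root. Equivalently, $\cd$ consists of the classes $D$ with $D^2=-1$ and $(D,K)=1$.
\end{defin}

\begin{lem}\label{L:roots}
The roots form 240 numerical classes of five elements each. In particular, $\cd$ has 1200 elements.
\end{lem}

\begin{proof}
Since $q=p_g=0$, we have $\Pic X=H^2(X,\mathbb Z)$. The torsion subgroup is isomorphic to $H_1(X,\mathbb Z)=\mathbb Z/5$. By Noether's formula, Poincar\'e duality and the Hodge index theorem, the quotient by torsion is a unimodular lattice of signature $(1,8)$. As $K^2=1$, its sublattice $K^\perp$ is unimodular and negative definite of rank 8. It is even, because $L^2+(L,K)$ is even for every divisor $L$. The only such lattice is $-E_8$, which has 240 vectors of square $-2$ (see \cite[Ch.~V]{Serre}).
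\end{proof}

\begin{lem}\label{L:family}
There is an open ball $\Delta\subset U$ such that the surfaces $X_a$, $a\in\Delta$, are pairwise non-isomorphic.
\end{lem}

\begin{proof}
An isomorphism $X_b\to X_a$ lifts to the universal coverings. These are canonically embedded, so the lift is induced by a linear map $\gamma$, which we scale so that $f_a\circ\gamma=f_b$. By Lemma \ref{L:curves} the map $\gamma$ permutes the coordinate planes. Comparing the coefficients of $z_i^5$, we see that $\gamma$ lies in the finite group $\Gamma$ of monomial matrices whose non-zero entries are fifth roots of unity.

For each $\gamma\in\Gamma$ the equation $f_a\circ\gamma=f_a$ defines a (possibly empty) affine subspace of $\mathbb C^8$. Choose $c\in U$ outside those of these subspaces that are proper, and let $\Delta$ be a small ball around $c$. Then each $\gamma\in\Gamma$ either fixes every $f_a$ or, by continuity, satisfies $f_a\circ\gamma\neq f_b$ for all $a,b\in\Delta$.
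\end{proof}

\section{Roots and their restrictions}

In this section $X=X_a$ for an arbitrary $a\in U$.

\begin{lem}\label{L:unique}
Let $D\in\cd$. Then $h^2(D)=0$ and $h^1(D)=h^0(D)$. There is at most one effective divisor numerically equivalent to $D$, and it is an integral curve. In particular,
\begin{equation}\label{E:one}
\sum_{D'\in\Pic X,\ D'\equiv D}h^0(D')\le 1 .
\end{equation}
\end{lem}

\begin{proof}
The class $K-D$ is non-zero and has degree zero with respect to the ample class $K$, so $h^2(D)=h^0(K-D)=0$. The Riemann--Roch theorem gives $\chi(D)=0$. An effective divisor $M\equiv D$ is integral, because $(M,K)=1$. Two such curves have intersection number $D^2=-1$, so they coincide.
\end{proof}

\begin{prop}\label{P:key}
For every root $E$ and every $i$ the sheaf $\co_{C_i}(E)$ is non-trivial.
\end{prop}

\begin{proof}
For each of the three indices $j\neq i$ consider the following elements of $\cd$:
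$$
A_j=C_j+E\equiv K+E,\qquad B_j=K+C_i-A_j\equiv K-E .
$$
By Serre duality and Lemma \ref{L:unique} we have $h^1(A_j-C_i)=h^1(B_j)=h^0(B_j)$. Therefore the exact sequence
$$
0\to\co_X(A_j-C_i)\to\co_X(A_j)\to\co_{C_i}(A_j)\to0
$$
gives $h^0(C_i,\co_{C_i}(A_j))\le h^0(A_j)+h^0(B_j)$. The three classes $A_j$ are distinct by Lemma \ref{L:curves}, and so are the three classes $B_j$. Summing over $j$ and using \eqref{E:one} twice, we obtain
$$
\sum_{j\neq i}h^0\bigl(C_i,\co_{C_i}(C_j+E)\bigr)\le 2 .
$$
If $\co_{C_i}(E)$ were trivial, all three summands would be positive, since $C_j$ cuts out an effective divisor on $C_i$.
\end{proof}

\begin{prop}\label{P:opposite}
Let $E$ be a root. At most one of the ten classes numerically equivalent to $K+E$ or to $K-E$ is effective.
\end{prop}

\begin{proof}
Otherwise, by Lemma \ref{L:unique}, there are integral curves $M\equiv K+E$ and $M'\equiv K-E$. Sorted by weight, the quadratic monomials form five pairs
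$$
\{z_1z_4,\,z_2z_3\},\quad \{z_2z_4,\,z_3^2\},\quad \{z_3z_4,\,z_1^2\},\quad \{z_1z_2,\,z_4^2\},\quad \{z_1z_3,\,z_2^2\},
$$
and the two monomials of each pair are coprime. Since $M+M'\equiv2K$, Lemma \ref{L:curves} shows that $\varphi^*(M+M')$ has an equation
$$
z_jz_k=\lambda z_iz_l,\qquad \lambda\in\mathbb C,\quad i\notin\{j,k\}.
$$
As $(M,C_i)=1$, the curve $M$ cuts out a single point $p$ on $C_i$. Above $p$ we have $z_i=0$, hence $z_jz_k=0$; say $p\in C_j$. Since $(C_j,C_i)=1$, the curve $C_j$ also cuts out exactly $p$ on $C_i$. So the root $M-C_j$ is trivial on $C_i$, contrary to Proposition \ref{P:key}.
\end{proof}

\section{Examples of pre-spectral data}

\begin{defin}[{\cite[Def.~3.1]{KZ}}]\label{D:pre}
Let $X$ be an integral projective surface, and let $C$ be an integral curve on $X$, not lying in its singular locus, such that a multiple $dC$ is an ample Cartier divisor. Let $\cf$ be a coherent torsion free sheaf of rank one. The triple $(X,C,\cf)$ is called \emph{pre-spectral data of rank one} if $X$ and $\cf$ are Cohen--Macaulay along $C$ and, for all $n\in d\mathbb Z$,
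\begin{equation}\label{E:hilbert}
h^0(X,\cf(nC))=\begin{cases}(n+1)(n+2)/2,& n\ge0,\\ 0,& n<0.\end{cases}
\end{equation}
\end{defin}

If $X$ is smooth, $C$ is an ample integral curve and $\cf$ is invertible, then only \eqref{E:hilbert} needs to be checked. We will check it for all integers $n$. The following statement is \cite[Th.~4.1]{KZ} with 840 replaced by 1080.

\begin{thm}\label{T:main}
The Godeaux surfaces $X_a$, $a\in U$, include an eight-dimensional family of pairwise non-isomorphic surfaces. On every surface $X=X_a$, $a\in U$, the four curves $C_i$ and the 1200 divisors $D\in\cd$ have the following properties:
\begin{itemize}
\item[$(i)$] $C_i$ is smooth and ample, and $h^0(C_i)=1$;
\item[$(ii)$] $C_i^2=1$ and $g(C_i)=2$;
\item[$(iii)$] $(D,C_i)=g(C_i)-1$;
\item[$(iv)$] $\chi(D)=0$.
\end{itemize}
At least 1080 of the divisors $D\in\cd$ are acyclic. For every acyclic $D\in\cd$ and every $i$ we have $h^0(D+C_i)=1$, and $(X,C_i,\co_X(D+C_i))$ is pre-spectral data of rank one.
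\end{thm}

\begin{proof}
The family is given by Lemma \ref{L:family} and the number 1200 by Lemma \ref{L:roots}. Properties $(i)$--$(iv)$ follow from Lemmas \ref{L:curves} and \ref{L:unique}, since $(D,C_i)=(D,K)=1$.

The 240 numerical classes of roots form 120 opposite pairs. By Proposition \ref{P:opposite}, at most 120 elements of $\cd$ are effective. The others, at least 1080 in number, are acyclic by Lemma \ref{L:unique}.

Now let $D=K+E\in\cd$ be acyclic and let $C=C_i$. The sheaf $\cl_m=\co_C(D+mC)$ has degree $m+1$. By adjunction $\cl_1=\omega_C\otimes\co_C(E)$. The sheaf $\co_C(-E)$ has degree zero and is non-trivial by Proposition \ref{P:key}, so
$$
h^1(C,\cl_1)=h^0(C,\co_C(-E))=0 .
$$
For $m\ge2$ we also have $h^1(C,\cl_m)=0$, because $\deg\cl_m>2g(C)-2$. Thus $h^0(C,\cl_m)=m$ for all $m\ge1$. Starting from $h^0(D)=h^1(D)=0$ and using the sequences
$$
0\to\co_X(D+(m-1)C)\to\co_X(D+mC)\to\cl_m\to0,
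$$
we get by induction
$$
h^1(D+mC)=0,\qquad h^0(D+mC)=\frac{m(m+1)}2\qquad (m\ge0).
$$
For $m\le 0$ we have $h^0(D+mC)\le h^0(D)=0$. With $m=n+1$ this is \eqref{E:hilbert} for $\cf=\co_X(D+C)$, and the case $m=1$ is the equality $h^0(D+C)=1$.
\end{proof}

Effective elements of $\cd$ do occur: the quotient $X_0$ of the Fermat quintic contains fifty elliptic curves $M$ with $(M,K)=1$ and $M^2=-1$, see \cite[\S 4]{BBS}. So the bound 1080 cannot be raised above 1150 for the whole family $U$.

\begin{que}
What is the smallest number of acyclic elements of $\cd$ on a surface $X_a$, $a\in U$?
\end{que}

\end{document}
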